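\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{Equivalence and automorphisms of MRD codes\\ in quotients of skew polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quotient of a skew polynomial ring over a finite field by an irreducible central polynomial of degree $s$ is a matrix algebra. Large families of maximum rank distance (MRD) codes arise in it by bounding the degree and restricting the two extreme coefficients to an additive subgroup. We solve the equivalence problem for all MRD codes of this form with $s\ge2$. Every equivalence is a change of variable followed by multiplication by a monomial, except for $2\times2$ matrices with $s=2$, which we describe separately. This gives the equivalence classes and automorphism groups of the codes of Sheekey and of Lobillo, Santonastaso and Sheekey, and separates them from the classical MRD codes for every $s\ge2$. We also prove that Sheekey's norm condition is necessary for the MRD property, and that there are at least $N^{3/2-o(1)}$ non-isotopic semifields of order $N=p^{2\cdot3^r}$ as $r\to\infty$.
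\end{abstract}

\section{Introduction}

Let $\sigma$ generate $\Gal(\F_{q^n}/\F_q)$. The skew polynomial ring $\F_{q^n}[x;\sigma]$, with the rule $xa=\sigma(a)x$, goes back to Ore \cite{Ore}. If $F\in\F_q[y]$ is irreducible of degree $s$ and $F(0)\ne0$, then $F(x^n)$ is central, and the quotient $R_F$ by this element satisfies
\[
R_F\cong M_n(\F_{q^s}).
\]
Under this isomorphism, polynomials of small degree become matrices of large rank.

This makes $R_F$ a source of \emph{maximum rank distance (MRD)} codes, that is, of sets of matrices that are as large as their minimum rank distance allows. For $s=1$ one finds the Gabidulin codes \cite{Del,Gab}, their twisted versions \cite{She16,LTZ} and the Trombetti--Zhou codes \cite{TZ}. For general $s$ there are the codes $S_{n,s,k}(\eta,\rho,F)$ of Sheekey \cite{She20}, the codes $D_{n,s,k}(\gamma,F)$ of Lobillo, Santonastaso and Sheekey \cite{LSS}, and the recent codes $\mathcal H_k(\gamma,F)$ of Longobardi, Marino, Santonastaso and Vin\c{c}otte \cite{LMSV}. Each of them consists of the polynomials $a_0+\dots+a_{sk}x^{sk}$ for which $(a_0,a_{sk})$ lies in a fixed additive subgroup $T$. Arbitrary subgroups appear in \cite{Survey} for $s=1$, and in the semifield construction of K\"olsch, Santonastaso and Zhou \cite{KSZ} for $n=2$.

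The question of when two of these codes are equivalent was raised in \cite[Remark 11]{She20}. For $s=1$ it was treated in \cite{She16,LTZ,TZ}. For $s\ge2$ the main tool has been the comparison of idealisers, centralisers and centres. G\'omez-Torrecillas, Lobillo, Navarro and Santonastaso \cite{GLNS} determined the adjoints and duals of the first two families, and used them to compute these invariants for $k>n/2$. They concluded that, in this range, the first family contains new codes if $\gcd(n,s)\nmid e$, where $q=p^e$, and the second does if $s\ge3$ and $n\nmid sk$. The novelty results of \cite{LMSV} also assume $n\nmid sk$. These invariants do not depend on $F$ beyond its degree, so they cannot classify the codes. A classification, with automorphism groups, was obtained by Santonastaso and Zhou \cite{SZ} for the untwisted codes, where $\eta=0$ and $\sigma$ is fixed. It completed work of Dempwolff \cite{Dem} on cyclic semifields.

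In this paper we determine all the equivalences between MRD codes of the above form with $s\ge2$. The subgroup $T$ is arbitrary, every $1\le k\le n-1$ is allowed, and the two codes may have different $q$, $s$, $\sigma$ and $F$. We prove that equivalent codes have the same $q$ and that, if $(n,s)\ne(2,2)$, every equivalence maps monomials to monomials, preserving or reversing their order (Theorem \ref{th:rigid}). The exception is genuine, and we describe its equivalences too. We also show that the norm condition on $T$, known to be sufficient for the MRD property, is necessary (Theorem \ref{th:mrd}). So the classification needs no hypothesis on the codes other than being MRD.

From this we obtain explicit equivalence criteria and the automorphism groups for all three families (Theorem \ref{th:class} and Corollary \ref{cor:families}). The arithmetic restrictions of \cite{GLNS} disappear: for $s\ge2$, no code of these families is equivalent to a twisted Gabidulin code or to an $\F_{q^s}$-linear code (Theorem \ref{th:new}). Finally, combining the classification with the construction of \cite{KSZ} gives a superlinear lower bound for the number of semifields of certain odd orders (Theorem \ref{th:count}).

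\section{Gradings and determinants in the quotient ring}

Throughout, $q=p^e$ with $p$ prime, $n\ge2$, $L=\F_{q^n}$ and $\N=\N_{L/\F_q}$. We invert $x$ and work in $R=L[x,x^{-1};\sigma]$, with $y=x^n$. For $0\ne f\in R$, let $\deg f$ and $\ord f$ be the largest and the smallest exponent of $x$ in $f$. Both are additive on products. Hence the units of $R$ are the \emph{monomials} $ax^i$ with $a\in L^*$.

Let $F\in\F_q[y]$ be monic and irreducible of degree $s$, with $F_0=F(0)\ne0$. The ring $R_F=R/RF(y)$ has centre $E=\F_q[y]/(F)$ and is isomorphic to $M_n(E)$. This defines $\rk$, $\det$ and $\tr$ on $R_F$. Put
\[
R[a,b]=\sum_{a\le i\le b}Lx^i,
\]
and call its image $P[a,b]$ in $R_F$ a \emph{window} of width $b-a$. If the width is less than $ns$, the projection $R[a,b]\to P[a,b]$ is bijective. We then identify the two spaces, and any identity inside such a window lifts to $R$. If the width is $ns$, the kernel is $LF(y)x^a$.

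The subalgebra $B=L[y]/(F)\cong L\otimes_{\F_q}E$ gives a grading
\[
R_F=\bigoplus_{r\in\Z/n\Z}Bx^r,\qquad Bx^r=\{f: fa=\sigma^r(a)f\text{ for all }a\in L\}.
\]
Elements of $Bx^r$ are \emph{homogeneous of grade $r$}. A unit that normalises $L$ is homogeneous. Let $X\subseteq R_F$ be an $L$-bimodule, and let $u_j$ and $v_l$ be the homogeneous components of $u$ and $v$. Since $uag=\sum_j\sigma^j(a)u_jg$ for $a\in L$, the independence of characters gives the first of the implications
\begin{equation}\label{eq:sep}
uLg\subseteq X\ \Longrightarrow\ u_jg\in X,\qquad\qquad gLv\subseteq X\ \Longrightarrow\ gv_l\in X,
\end{equation}
and the second is symmetric. In particular, $X$ contains the components of its elements. This separation of components is the device used for $s=1$ in \cite{She16,LTZ}.

The ring $L[x;\sigma]$ is a free left $L[y]$-module with basis $1,x,\dots,x^{n-1}$. Let $[f_0,\dots,f_{n-1}]\in L[y]$ be the determinant whose row $i$ is the coordinate vector of $x^if_i$. It is $\sigma^i$-semilinear in $f_i$, and
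\begin{equation}\label{eq:bracket}
[x^{j_0},\dots,x^{j_{n-1}}]=
\begin{cases}
\pm y^{(j_0+\dots+j_{n-1})/n}&\text{if the $i+j_i$ are distinct modulo $n$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The polynomial $[f,\dots,f]$ is the reduced norm of $f$. It lies in $\F_q[y]$ and its image in $E$ is $\det f$; see \cite[Chapter 1]{Jac}. For $f=a_0+\dots+a_mx^m$ we have
\begin{equation}\label{eq:nrd}
[f,\dots,f]=\N(a_0)+\dots+(-1)^{m(n-1)}\N(a_m)y^m.
\end{equation}

\section{The MRD condition}

Fix $1\le k\le n-1$ and put $m=sk$. An additive code in $M_n(E)$ of size $|E|^{nk}$ is MRD when all its nonzero elements have rank greater than $n-k$. For an additive subgroup $T\le L^2$ of order $q^n$, define
\[
\C(\sigma,F,T)=\{a_0+a_1x+\dots+a_mx^m: a_i\in L,\ (a_0,a_m)\in T\}\subseteq R_F.
\]
These are exactly the additive codes of size $|E|^{nk}$ that lie between $P[1,m-1]$ and $P[0,m]$. The known families are listed in Table \ref{tab}. We call $L\times0$ and $0\times L$ the \emph{axes}. They give the untwisted codes $P[0,m-1]$ and $P[1,m]$.

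\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}\hline
Family & $T$ & Notes\\\hline
$S_{n,s,k}(\eta,\rho,F)$ \cite{She20} & $\{(a,\eta\rho(a)):a\in L\}$ & $\rho\in\Aut(L)$\\
$D_{n,s,k}(\gamma,F)$ \cite{LSS} & $K\times\gamma K$ & $[L:K]=2$, $n$ even, $q$ odd\\
$\mathcal H_k(\gamma,F)$ \cite{LMSV} & $K\times\gamma K$ & $[L:K]=2$, $n$ odd, $q$ a square\\\hline
\end{tabular}
\caption{The subgroups defining the known families}\label{tab}
\end{table}

\begin{theorem}[{see \cite[Theorem 6]{She20}}]\label{th:sheekey}
A nonzero $f=\sum a_ix^i\in P[0,m]$ has rank at least $n-k$. If equality holds, then $a_m\ne0$ and
\[
\N(a_0)=\omega\N(a_m),\qquad\text{where }\omega=(-1)^{m(n-1)}F_0^k.
\]
\end{theorem}

\begin{definition}
The subgroup $T$ is \emph{admissible} if $\N(a)\ne\omega\N(b)$ for every nonzero $(a,b)\in T$.
\end{definition}

\begin{theorem}\label{th:mrd}
For every $s\ge1$, the code $\C(\sigma,F,T)$ is MRD if and only if $T$ is admissible.
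\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{th:sheekey}. Conversely, let $(a,b)\in T$ be nonzero with $\N(a)=\omega\N(b)$, so that $ab\ne0$.

The simple $R_F$-module $V=E^n$ is free of rank one over $B$, so $\dim_LV^k=m$. Fix an $L$-basis of $V^k$ and put
\[
\Delta(v)={\det}_L(v,xv,\dots,x^{m-1}v),\qquad v\in V^k.
\]
Call $v$ a frame if its $k$ entries are independent over $E$. By Theorem \ref{th:sheekey}, no nonzero element of $P[0,m-1]$ annihilates a frame $v$. Hence $\Delta(v)\ne0$, and some monic $f_v\in P[0,m]$ of degree $m$ annihilates $v$. It has rank $n-k$. By Cramer's rule its constant coefficient is
\[
(-1)^m{\det}_L(xv,\dots,x^mv)/\Delta(v)=\kappa\,\sigma(\Delta(v))/\Delta(v),
\]
with $\kappa$ independent of $v$. Theorem \ref{th:sheekey} gives $\N(\kappa)=\omega$. By Hilbert's Theorem 90, $a/b=\kappa\sigma(c)/c$ for some $c\in L^*$. It suffices to find a frame with $\Delta(v)\in c\F_q$, for then $bf_v$ is a codeword of rank $n-k$.

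This condition is a system $\Delta_1=\dots=\Delta_{n-1}=0$, where the $\Delta_i$ are $\F_q$-linear coordinates of $\Delta$. Let $Y$ be the Weil restriction from $E$ to $\F_q$ of the Grassmannian $\mathrm{Gr}(k,n)$. The identity $\Delta(hv)=\N_{E/\F_q}(\det h)\Delta(v)$, for $h\in\mathrm{GL}_k(E)$, remains valid after any extension of scalars from $\F_q$. So the $\Delta_i$ are sections of a line bundle $\mathcal L$ on $Y$ which, over $\overline{\F}_q$, is $\mathcal O(1,\dots,1)$ on $\mathrm{Gr}(k,n)^s$.

For $1\le j\le n-1$, all cohomology of $\mathcal O(-j)$ on $\mathrm{Gr}(k,n)$ vanishes. Below the top degree this is Kodaira vanishing, which holds because Grassmannians are Frobenius split \cite[\S\S1.2, 2.2]{BK}. In the top degree it follows from Serre duality, the canonical bundle being $\mathcal O(-n)$. By the K\"unneth formula, $H^*(Y,\mathcal L^{-j})=0$.

Fulton's trace formula \cite{Ful} states that, for a $q$-linear endomorphism of a coherent sheaf on a projective variety over $\F_q$, the sum of its traces on the fibres at rational points equals the alternating sum of its traces on cohomology. For $g\in H^0(Y,\mathcal L^{j(q-1)})$, apply it to the endomorphism $\xi\mapsto g\xi^q$ of $\mathcal L^{-j}$. This gives $\sum_{U\in Y(\F_q)}g(U)=0$. The number of rational solutions of our system is therefore congruent modulo $p$ to
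\[
\sum_{U\in Y(\F_q)}\prod_{i=1}^{n-1}\bigl(1-\Delta_i(U)^{q-1}\bigr)=|Y(\F_q)|\equiv1.
\]
Thus a solution exists.
\end{proof}

\begin{remark}
For $S_{n,s,k}(\eta,\rho,F)$, Hilbert's Theorem 90 shows that admissibility is the condition $\N_{\F_q/\mathbb K}(\omega\N(\eta))\ne1$, where $\mathbb K=\F_q\cap\Fix(\rho)$. So the hypothesis of \cite[Theorem 7]{She20} is necessary as well as sufficient.
\end{remark}

From now on $T$ is admissible. The arguments below use only this property, and do not depend on the trace formula.

\section{Equivalence and duality}

Let $\C=\C(\sigma,F,T)$, and let $\C'=\C(\sigma',F',T')$ be a second MRD code, with the same $n$ and $k$ and with $q'^{s'}=q^s$. Primes mark the objects attached to $\C'$. An \emph{equivalence} is a map $\Psi:R'_{F'}\to R_F$ of the form $\Psi(f)=u\phi(f)v$, where $\phi$ is a ring isomorphism and $u,v$ are units. By the Skolem--Noether theorem, these are the usual maps $A\mapsto UA^\varrho V$ on matrices. After composing $\phi$ with an inner automorphism, we may assume $u=1$, or $v=1$.

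\begin{definition}
An equivalence $\Psi$ is \emph{monomial} if $q'=q$ and there are $j\in\Z$ and $\epsilon=\pm1$ such that $\Psi(Lx'^i)=Lx^{j+\epsilon i}$ for all $i\in\Z$.
\end{definition}

\begin{lemma}\label{lem:two}
Let $q'=q$ and $\Psi(f)=\phi(f)v$. Suppose that $\Psi(Lx'^i)=Lx^j$ and $\Psi(Lx'^{i+1})=Lx^{j+\epsilon}$ for some $i,j$ and $\epsilon=\pm1$. Then $\phi(L)=L$, $\phi(x')\in Lx^\epsilon$, and $v$ is a monomial. In particular, $\Psi$ is monomial.
\end{lemma}

\begin{proof}
We have $\phi(L)=\Psi(Lx'^i)\Psi(x'^i)^{-1}$, $\phi(x')=\Psi(x'^{i+1})\Psi(x'^i)^{-1}$ and $v=\phi(x')^{-i}\Psi(x'^i)$.
\end{proof}

Let $\hat F(y)=F_0^{-1}y^sF(1/y)$ and $\hat T=\{(b,a):(a,b)\in T\}$. The map $\sum a_ix^i\mapsto\sum a_ix^{m-i}$ is a monomial equivalence from $\C(\sigma,F,T)$ onto $\C(\sigma^{-1},\hat F,\hat T)$. We call it the \emph{reversal}.

As in \cite[Section 4]{GLNS}, we use the form $\langle f,g\rangle=\varepsilon(fg)$, where $\varepsilon(\sum_{i=0}^{ns-1}a_ix^i)=\Tr_{L/\F_p}(a_0)$. Since
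\[
\tr\Bigl(\sum_i a_ix^i\Bigr)=\sum_i\Tr_{L/\F_q}(a_{ni})y^i,
\]
we have $\varepsilon(f)=\Tr_{E/\F_p}(\kappa\tr f)$ for some $\kappa\in E^*$. So the form is symmetric and nondegenerate. It vanishes on pairs whose product lies in $P[1,ns-1]$, and comparing dimensions gives
\begin{equation}\label{eq:perp}
P[a,b]^\perp=P[1-a,ns-1-b]\qquad(-1\le b-a\le ns-1).
\end{equation}
The first part of the next result extends \cite[Proposition 5.9]{GLNS} to arbitrary $T$.

\begin{proposition}\label{prop:dual}
\begin{enumerate}[I)]
\item We have $\C^\perp=\C(\sigma,F,T^\perp)$, with $n-k$ in place of $k$, for an admissible subgroup $T^\perp$. If $T$ is the graph of a map $a\mapsto\eta\rho(a)$ with $\eta\ne0$, then $T^\perp$ is a graph of the same kind.
\item For each equivalence $\Psi$ there is an equivalence $\Psi^\vee$ with $\Psi^\vee(X^\perp)=\Psi(X)^\perp$ for every additive code $X$. If $\Psi^\vee$ is monomial, so is $\Psi$.
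\end{enumerate}
\end{proposition}

\begin{proof}
I) By \eqref{eq:perp}, $\C^\perp$ lies between $P[1,ns-m-1]$ and $P[0,ns-m]$. Its extreme coefficients $(c,d)$ are subject to
\[
\Tr_{L/\F_p}\bigl(ac-F_0b\sigma^m(d)\bigr)=0\qquad\text{for all }(a,b)\in T.
\]
For a graph this reads $\rho(c)=F_0\eta\sigma^m(d)$, which proves the second claim.

Suppose that a nonzero $(c,d)\in T^\perp$ violates admissibility. The group $\{(a,b):ac=F_0b\sigma^m(d)\}$ has order $q^n$, and it lies together with $T$ in a proper subgroup of $L^2$. So it contains a nonzero $(a,b)\in T$. Taking norms gives $\N(a)=\omega\N(b)$, a contradiction.

II) Write $\Psi(f)=\phi(f)v$. There is a nonzero central $\kappa'$ with $\varepsilon(\phi(\kappa'f))=\varepsilon'(f)$ for all $f$. Put $\Psi^\vee(g)=v^{-1}\phi(\kappa'g)$. Then $\langle\Psi(f),\Psi^\vee(g)\rangle=\langle f,g\rangle'$. Suppose that $\Psi^\vee$ is monomial, with parameters $j$ and $\epsilon$. Since $Lx'^i=P'[1-i,ns-1-i]^\perp$, formula \eqref{eq:perp} shows that $\Psi(Lx'^i)$ is $Lx^{i-j}$ if $\epsilon=1$, and $Lx^{ns-j-i}$ if $\epsilon=-1$.
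\end{proof}

\section{Rigidity theory}

In this section $s\ge2$ and $\Psi$ is an equivalence with $\Psi(\C')=\C$. Until Theorem \ref{th:rigid} we also assume $2k\le n$, that is, $2m\le ns$. We study the subgroup
\[
W=\Psi(P'[1,m'-1])\subseteq\C\subseteq P[0,m].
\]
We first recover the base field.

\begin{lemma}\label{lem:field}
If $m'\ge2$, then $\F_{q'}\subseteq\F_q$ as subfields of $E$.
\end{lemma}

\begin{proof}
Suppose that $\lambda\in\F_{q'}\setminus\F_q$, and put $d=[\F_q(\lambda):\F_q]\ge2$. The $L$-bimodule generated by $W$ is nonzero, lies in $P[0,m]$, and is stable under $\lambda$. Write it as $\bigoplus_{r=0}^{n-1}G_rx^r$. Each $G_r\subseteq B$ is an $L$-space, stable under $\lambda$, of polynomials in $y$ of degree at most $(m-r)/n\le s/2$.

Over $\overline L$, regard $B$ as the algebra of functions on the roots of $F$. The function $\lambda$ takes each of its values $s/d$ times. So $G_r\otimes\overline L$ is spanned by eigenvectors of $\lambda$, each vanishing at $s-s/d\ge s/2$ roots at least. Hence $G_r\ne0$ forces $r=0$, $n=2k$ and $d=2$. In particular $s$ is even, and
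\[
W\subseteq LF_1+LF_2\subseteq B,
\]
where $F=F_1F_2$ is the factorisation into monic irreducibles over $\F_{q^2}\subseteq L$.

Write $\Psi(f)=\phi(f)v$. If $m'\ge3$, then $W\Psi(x')^{-1}\subseteq B$ contains $\phi(L')$ and $\phi(x')$, which do not commute. So $m'=2$ and $s'\le2$. As $s$ is even and $s\ne s'$, we get $q'\ge q^2$ and $|W|=q'^n\ge q^{2n}$. Thus $F_1\in W\subseteq\C$. But the extreme coefficients of $F_1$ are $F_1(0)$ and $1$, and $\N(F_1(0))=F_0^{n/2}=\omega$. This contradicts admissibility.
\end{proof}

If $s'\ge2$, the lemma also applies to $\Psi^{-1}$, and so $q'=q$. We assume $q'=q$ in what follows. The next lemma lifts geometric progressions from $R_F$ to $R$.

\begin{lemma}\label{lem:prog}
Let $z$ be homogeneous of grade $r$. Let $f_1,\dots,f_\ell\in P[0,h]$ be nonzero homogeneous elements with $f_{i+1}=zf_i$. Assume that $2h<ns$, or that $2h=ns$ and some $f_j$ with $j<\ell$ has grade different from $0$ and $-r$. Then $\deg f_i$ and $\ord f_i$ are arithmetic progressions, with differences congruent to $r$ modulo $n$.
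\end{lemma}

\begin{proof}
Write $z=bx^r$ with $b\in B$, and $f_i=p_ix^{c+ir}$ with $p_i\in L[y,y^{-1}]$. Let $\sigma$ act on coefficients. Then $p_{i+1}\equiv b\,\sigma^r(p_i)$ modulo $F$. Fix $j<\ell$, chosen as in the statement if $2h=ns$. For $i<\ell$, the element
\begin{equation}\label{eq:cross}
\bigl(p_{i+1}\sigma^r(p_j)-p_{j+1}\sigma^r(p_i)\bigr)x^{2c+(i+j+1)r}
\end{equation}
vanishes in $R_F$. Its two terms have degrees $\deg f_{i+1}+\deg f_j$ and $\deg f_{j+1}+\deg f_i$, and likewise for the orders. So it lies in $R[0,2h]$.

If \eqref{eq:cross} is nonzero in $R$, then $2h=ns$ and it is a scalar multiple of $F(y)$. Its constant term is then nonzero, so $\ord f_j=0$ or $\ord f_{j+1}=0$. This contradicts the choice of $j$. Hence the two terms are equal in $R$, and we compare their degrees and their orders.
\end{proof}

\begin{proposition}\label{prop:k2}
If $k\ge2$, then $\Psi$ is monomial.
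\end{proposition}

\begin{proof}
Here $n\ge4$ and $m\ge4$. Any two $E$-algebra embeddings of $B$ in $M_n(E)$ are conjugate, since each makes $E^n$ a free $B$-module of rank one. So we can write $\Psi(f)=u\phi(f)v$ with $\phi(L)=L$. Then $z=\phi(x')$ is homogeneous, of grade $r$ coprime to $n$. Let $u_j$ and $v_l$ run over the nonzero homogeneous components of $u$ and $v$. Since $uLz^iv\subseteq P[0,m]$ for $1\le i\le m-1$, \eqref{eq:sep} gives
\begin{equation}\label{eq:three}
u_jz^iv,\quad uz^iv_l,\quad u_jz^iv_l\ \in P[0,m]\qquad(1\le i\le m-1).
\end{equation}

\emph{Step 1: the $u_j$ and $v_l$ are units.} By \eqref{eq:three} and Theorem \ref{th:sheekey}, $\rk u_j\ge n-k$. The nonzero elements of $Q=\phi(P'[1,m-1])$ have rank greater than $n-k\ge k$, so none of them is annihilated by $u_j$. Thus $u_jQv\subseteq P[0,m]$ has $L$-dimension $m-1$.

If $u_j$ is not a unit, then $u_j\in GR_F$ for some nonconstant divisor $G\in L[y]$ of $F$. But $GR_F\cap P[0,m]=G\,P[0,m-n\deg_yG]$ has dimension at most $m-3$, a contradiction. The argument for $v_l$ is symmetric.

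\emph{Step 2: for a suitable pair $(j,l)$, Lemma \ref{lem:prog} applies to $f_i=u_jz^iv_l$, $1\le i\le m-1$.} The ratio of this progression is $u_jzu_j^{-1}$, of grade $r$. Any pair works if $2m<ns$. Any pair also works if $m\ge5$, since $f_1,f_2,f_3$ have distinct grades. The remaining case is $(n,s,k)=(4,2,2)$, where a pair works unless $f_2$ has grade $0$.

Suppose that this happens for every pair. Then $u$ and $v$ are homogeneous, so $f_2=a+by$ lies in $\C$. The elements $f_1,f_3$ are monomials of degrees $1$ and $3$, in some order. The vanishing of \eqref{eq:cross} in $R_F$, for the indices $1$ and $2$, says that $f_2\sigma^r(f_2)\in Ly$ modulo $F$. Hence $a\sigma^r(a)=F_0\,b\sigma^r(b)$. Multiplying this by its image under $\sigma^{2r}$ gives $\N(a)=F_0^2\N(b)$, against admissibility.

\emph{Step 3: these $f_i$ are monomials.} Let $\delta$ and $\delta'$ be the differences of the degrees and of the orders. Both are congruent to $r$. The numbers $\deg f_i-\ord f_i$ are multiples of $n$ in $[0,m]$, so $(m-2)|\delta-\delta'|\le m$. Thus $|\delta-\delta'|\le2<n$, and $\delta=\delta'\ne0$. Now
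\[
0\le\deg f_i-\ord f_i\le m-(m-2)|\delta|\le2<n.
\]
So each $f_i$ is a monomial. Moreover, either $|\delta|=1$, or $|\delta|=2$, $m=4$ and $n$ is odd. It follows that $f_i=u_jz^iv_l$ is a monomial for every $i\in\Z$.

\emph{Step 4: conclusion.} Put $U=uu_j^{-1}$ and $V=v_l^{-1}v$, so that $\Psi(Lx'^i)=ULf_iV$. Let $d$ and $d'$ be the least and the greatest degree of $f_1,\dots,f_{m-1}$. By \eqref{eq:three},
\[
U,V\in P[-d,m-d]\cap P[-d',m-d']=P[-d,m-d'].
\]
The equality holds because $m+d'-d<ns$ in both cases of Step 3. If $|\delta|=2$, then $U,V\in L$ and $W\supseteq L+Lx^4$, which is impossible since $T\ne L^2$.

So $|\delta|=1$, $d'=d+m-2$ and $0\le d\le2$. Regard $U$ and $V$ as elements of $R[-d,2-d]$. The inclusion $W=UP[d,d']V\subseteq P[0,m]$ takes place in a window of width $m+2<ns$, so it holds in $R$. By additivity of degree and order,
\[
U\,R[d-1,d'+1]\,V\subseteq R[-1,m+1].
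\]
The left side maps onto $\Psi(P'[0,m])$, which contains $\C$ and hence $x$. As the width is again $m+2$, we obtain $x=UgV$ in $R$ for some $g$. So $U$ and $V$ are units of $R$, that is, monomials.
\end{proof}

For $k=1$ the progressions can be too short, and we use determinants instead. Let $\tau:E\to\F_q$ send an element to its coefficient of $1$ in the basis $1,y,\dots,y^{s-1}$. By \eqref{eq:nrd},
\[
\tau(\det f)=\N(a_0)-\omega\N(a_s)\qquad\text{for }f=\sum a_ix^i\in P[0,s].
\]
So $\tau\circ\det$ is constant on the cosets of $P[1,s-1]$ in $\C$, and admissibility says that
\begin{equation}\label{eq:zeros}
P[1,s-1]=\{f\in\C:\tau(\det f)=0\}.
\end{equation}

\begin{lemma}\label{lem:window}
Let $k=1$. If $(n,s)\ne(2,2)$, then $W=P[b,b+s-2]$ for some $b\in\{0,1,2\}$. If $n=s=2$, then $W=Lx$ or $W\subseteq B$.
\end{lemma}

\begin{proof}
An equivalence changes determinants by a field isomorphism and a constant factor. Transporting \eqref{eq:zeros} from $\C'$, we obtain an $\F_q$-linear form $\tau_1:E\to\F_q$ such that $\tau_1\circ\det$ is constant on the cosets of $W$ in $\C$ and has zero set $W$ there. Put $t_j=\tau_1(y^j)$. For $1\le j\le s-1$, we have $t_j=0$ exactly when $x^j\in W$. Let $\Phi(f_0,\dots,f_{n-1})\in L$ be the image of $[f_0,\dots,f_{n-1}]$ under the $L$-linear map $y^j\mapsto t_j$. Then $\Phi(f,\dots,f)=\tau_1(\det f)$.

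Let $g\in W$, and expand the identity $\Phi(g+f,\dots,g+f)=\Phi(f,\dots,f)$ for $f=\sum_{j=1}^{s-1}a_jx^j$. The result is a linear relation among the functions $\prod_{i\in I}\sigma^i(a_{j_i})$, where $I\subsetneq\{0,\dots,n-1\}$. These are distinct monomials, of degree less than $q^n$ in each variable. So they are linearly independent, and we conclude:
\begin{itemize}
\item[$(*)$] $\Phi$ vanishes if $g\in W$ is placed in a nonempty set of slots and arbitrary elements of $P[1,s-1]$ are placed in the others.
\end{itemize}

The subgroup $W\cap P[1,s-1]$ has index at most $q^n$ in $P[1,s-1]$. By $(*)$, the restriction of $\Phi$ to $P[1,s-1]^n$ has, in each slot, a radical of $L$-codimension at most one. It is therefore a product of $n$ semilinear forms. Consequently, if it is nonzero at two tuples, it is nonzero at every tuple obtained by mixing their entries. We now evaluate it by \eqref{eq:bracket}.

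Suppose $t_j\ne0$ with $2\le j\le s-2$. Then $\Phi$ is nonzero at $(x^j,\dots,x^j)$ and at $(x^{j+1},x^{j-1},x^j,\dots,x^j)$. But it vanishes at $(x^{j+1},x^j,\dots,x^j)$. So $t_2=\dots=t_{s-2}=0$.

If $s\ge3$, then $\Phi(x,x^{s-1},\dots,x^{s-1})$ is $0$ or $\pm t_j$ with $1<j<s-1$, hence is $0$. This tuple mixes $(x,\dots,x)$ and $(x^{s-1},\dots,x^{s-1})$, so $t_1t_{s-1}=0$.

If $t_1=\dots=t_{s-1}=0$, then $\Phi$ vanishes on $P[1,s-1]^n$, and $W=P[1,s-1]$. Otherwise, composing $\Psi$ with the reversal if necessary, we may assume that $t_{s-1}$ is the only nonzero one among $t_1,\dots,t_{s-1}$. Let $g=\sum_{j=0}^sg_jx^j\in W$. By $(*)$,
\[
0=\Phi(g,x^{s-1},\dots,x^{s-1})=\sum_{j\equiv s-1\ (n)}\pm g_j\,t_{s-1-(s-1-j)/n}=\pm g_{s-1}t_{s-1},
\]
because the other indices lie strictly between $0$ and $s-1$. So $g_{s-1}=0$, which settles the case $n=s=2$. If $s\ge3$, we get in the same way
\[
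0=\Phi(g,x^{s-2},x^{s-1},\dots,x^{s-1})=\sum_{j\equiv s\ (n)}\pm g_j\,t_{s-1-(s-j)/n}=\pm g_st_{s-1}.
\]
Thus $W\subseteq P[0,s-2]$, and the two groups have the same order. If $s=2$ and $n\ge3$, then $g=g_0+g_2x^2$ and
\[
0=\Phi(g,g,x,\dots,x)=\pm g_2\sigma(g_0)t_1.
\]
So the group $W$ lies in $L\cup Lx^2$, and it equals $L$ or $Lx^2$.
\end{proof}

\begin{proposition}\label{prop:k1}
If $k=1$ and $(n,s)\ne(2,2)$, then $\Psi$ is monomial.
\end{proposition}

\begin{proof}
Let $s\ge3$ and $h=s-2$. After composing $\Psi$ with multiplications by monomials, Lemma \ref{lem:window} gives $\Psi(P'[0,h])=P[0,h]$. Write $\Psi(f)=\phi(f)v$. An element that stabilises $P[0,h]$ by left or by right multiplication lies in $P[0,h]\cap P[-h,0]=L$. Hence $\phi(L)=L=v^{-1}\phi(L)v$. So $v$ is homogeneous, and $z=\phi(x')$ is homogeneous of nonzero grade.

Apply Lemma \ref{lem:prog} to $v,zv,\dots,z^hv$. Their degrees form a nonconstant progression of $h+1$ terms in $[0,h]$, and so do their orders. The two sums agree and $\ord\le\deg$. So these elements are monomials of consecutive degrees, and Lemma \ref{lem:two} applies.

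Now let $s=2$ and $n\ge3$, so that $\Psi(Lx')=Lx^b$. As in Lemma \ref{lem:two}, $\phi(L)=L$. Hence the spaces $\Psi(Lx'^i)=L\phi(x')^{i-1}x^b$, for $i=0,1,2$, are homogeneous of three distinct grades. If $b=0$ or $b=2$, then $\C$ is $P[0,1]$ or $P[1,2]$ respectively. In every case, $\C$ lies in an $L$-bimodule whose homogeneous elements outside $Lx^b$ are monomials of degree $b\pm1$. Take a nonzero $a+a'x'^2\in\C'$ and separate the components of its image. This shows that $\Psi(L)$ or $\Psi(Lx'^2)$ is one of the spaces $Lx^{b\pm1}$, and Lemma \ref{lem:two} applies again.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:rigid}
Let $n,s,s'\ge2$ and $1\le k\le n-1$. Let $\Psi$ be an equivalence from the MRD code $\C(\sigma',F',T')$ onto the MRD code $\C(\sigma,F,T)$. Then $q'=q$ and $s'=s$, and the following hold.
\begin{enumerate}[I)]
\item If $(n,s)\ne(2,2)$, then $\Psi$ is monomial.
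\item If $n=s=2$, identify both rings with $M_2(E)$ so that $B$ and $B'$ are diagonal. Then $\Psi(A)=UA^\varrho V$, where $\varrho\in\Aut(E)$ and each of $U,V$ is diagonal or antidiagonal.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:dual} we may assume $2k\le n$. Lemma \ref{lem:field} gives $q'=q$, and I) follows from Propositions \ref{prop:k2} and \ref{prop:k1}.

Let $n=s=2$, so that $B\cong E\times E$, and write $\Psi(f)=\phi(f)v$. By Lemma \ref{lem:window}, $\Psi(x')$ is homogeneous and $\phi(L)=W\Psi(x')^{-1}\subseteq B$. Hence $\phi(B')=B$. It follows that $\phi(x')$ and $v=\phi(x')^{-1}\Psi(x')$ normalise $B$. This gives II).
\end{proof}

\begin{remark}
The exception cannot be removed. Let $n=s=2$ and $q>2$, and take $\eta\ne0$ with $F_0\N(\eta)\ne1$. Left multiplication by $(1+\eta y)^{-1}$ maps the twisted code $L(1+\eta y)+Lx$ onto $L+Lz$, where $z=(1+\eta y)^{-1}x$. By \eqref{eq:zeros}, $z^2=y/\det(1+\eta y)$ is not in $\F_q$. So $L+Lz$ is the untwisted code defined by the minimal polynomial of $z^2$. No monomial equivalence relates these two codes, because only the second contains two consecutive spaces $Lz^i$ for its own variable. The codes with $n=s=2$ have the shape of the lifts of Hiramine, Matsumoto and Oyama \cite{HMO}, whose isomorphisms were studied by Kantor \cite{KanHMO}.
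\end{remark}

\section{Application to MRD codes and semifields}

We now make Theorem \ref{th:rigid} explicit. For $\varrho\in\Aut(L)$ and $\lambda,c\in L^*$, define
\[
\Psi_{\varrho,\lambda,c}\Bigl(\sum a_ix^i\Bigr)=c\sum\varrho(a_i)(\lambda x)^i.
\]
Put $\lambda_m=\lambda\sigma(\lambda)\cdots\sigma^{m-1}(\lambda)$, and let $F^\varrho$ be obtained by applying $\varrho$ to the coefficients of $F$. This map is an equivalence from $\C(\sigma,F,T)$ onto $\C(\sigma,F',T')$, where
\begin{align}
F'(y)&=\N(\lambda)^{-s}F^\varrho(\N(\lambda)y),\label{eq:F}\\
T'&=\{(c\varrho(a),\,c\lambda_m\varrho(b)):(a,b)\in T\}.\label{eq:T}
\end{align}

\begin{lemma}\label{lem:shift}
Let $s\ge2$ and $(n,s)\ne(2,2)$, and let $\C_i=\C(\sigma,F,T_i)$ for $i=1,2$. Suppose that $u\C_1=\C_2$ or $\C_1u=\C_2$ for a unit $u$. Then either $u\in L$, or $u\in Lx^{\pm1}$ and $T_1,T_2$ are the two different axes.
\end{lemma}

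\begin{proof}
We treat the left case. Since $u^{\pm1}P[1,m-1]\subseteq P[0,m]$, both $u$ and $u^{-1}$ are orthogonal to $P[1,m-1]\,P[1,ns-1-m]$. These products span $P[2,ns-2]$, so $u^{\pm1}\in P[-1,1]$ by \eqref{eq:perp}. As $ns>4$, the identity $uu^{-1}=1$ holds in $R$, and $u$ is a monomial. If it has degree $1$, then $\C_2\supseteq P[1,m-1]+P[2,m]$. So $\C_2=P[1,m]$ and $\C_1=P[0,m-1]$. Degree $-1$ is symmetric.
\end{proof}

\begin{theorem}\label{th:class}
Let $s,s'\ge2$ and $(n,s)\ne(2,2)$. Every equivalence from an MRD code $\C(\sigma,F,T)$ onto an MRD code $\C(\sigma',F',T')$ is a map $\Psi_{\varrho,\lambda,c}$, possibly preceded by the reversal and, only if $T$ and $T'$ are axes, possibly followed by left multiplication by $x^{\pm1}$.

In particular, suppose that $T$ is not an axis. Then the two codes are equivalent if and only if $q'=q$ and, after possibly replacing $(\sigma,F,T)$ by $(\sigma^{-1},\hat F,\hat T)$, we have $\sigma'=\sigma$ and \eqref{eq:F}, \eqref{eq:T} hold for some $\varrho,\lambda,c$. If $T$ is an axis, the same criterion holds with \eqref{eq:T} replaced by the condition that $T'$ is an axis.
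\end{theorem}

\begin{proof}
The equivalence is monomial by Theorem \ref{th:rigid}, and after a reversal we may take $\epsilon=1$. By Lemma \ref{lem:two}, it can be written as $f\mapsto u\phi(f)$, where $u$ is a monomial, $\phi|_L=\varrho$ and $\phi(x)=\lambda x'$. Since $\Aut(L)$ is abelian, the rule $xa=\sigma(a)x$ forces $\sigma'=\sigma$. The equation $\phi(F(y))=0$ gives \eqref{eq:F}. So $\phi=\Psi_{\varrho,\lambda,1}$, and Lemma \ref{lem:shift} determines $u$.
\end{proof}

The untwisted case with fixed $\sigma$ is the classification of \cite{SZ}. Taking the two codes equal gives the automorphism group. For $n\ge3$ the reversal changes $\sigma$, so
\[
\Aut(\C)=\{\Psi_{\varrho,\lambda,c}:\text{\eqref{eq:F} and \eqref{eq:T} hold with }F'=F,\ T'=T\}.
\]
For $n=2$ and $s\ge3$, one adds those maps of Theorem \ref{th:class} that involve the reversal and fix $\C$.

The idealisers of an MRD code are fields \cite{LTZn}. So Lemma \ref{lem:shift} also identifies the left and right idealisers of $\C$, for every $k$, as
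\[
\{c\in L:cT\subseteq T\}\qquad\text{and}\qquad\{d\in L:(ad,b\sigma^m(d))\in T\text{ for all }(a,b)\in T\}.
\]

\begin{corollary}\label{cor:families}
Let $s\ge2$ and $(n,s)\ne(2,2)$. For MRD codes of Table \ref{tab}, defined with $\sigma$ and $\sigma'$, the following hold.
\begin{enumerate}[I)]
\item Let $\eta\eta'\ne0$. Then $S_{n,s,k}(\eta,\rho,F)$ and $S_{n,s,k}(\eta',\rho',F')$ are equivalent if and only if, after possibly replacing $(\sigma,F,\rho,\eta)$ by $(\sigma^{-1},\hat F,\rho^{-1},\rho^{-1}(\eta^{-1}))$, we have $\sigma'=\sigma$ and $\rho'=\rho$, and some $\varrho,\lambda,c$ satisfy \eqref{eq:F} and
\[
\eta'=\varrho(\eta)\,\lambda_m\,c/\rho(c).
\]
\item The codes $D_{n,s,k}(\gamma,F)$ and $D_{n,s,k}(\gamma',F')$ are equivalent if and only if, after possibly replacing $(\sigma,F,\gamma)$ by $(\sigma^{-1},\hat F,\gamma^{-1})$, we have $\sigma'=\sigma$, and some $\varrho,\lambda$ satisfy \eqref{eq:F} and
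\[
\gamma'\in\varrho(\gamma)\,\lambda_mK^*.
\]
The same criterion holds for the codes $\mathcal H_k(\gamma,F)$.
\item The following three classes share no code up to equivalence: the codes $S_{n,s,k}$ with $\eta=0$, those with $\eta\ne0$, and the codes $D_{n,s,k}$ and $\mathcal H_k$.
\end{enumerate}
\end{corollary}

\begin{proof}
For I) and II), substitute the subgroups of Table \ref{tab} in \eqref{eq:T}. In II) the first coordinate forces $c\in K$. For III), Theorem \ref{th:class} shows that the unordered pair of orders of the intersections of $T$ with the two axes is an invariant. It equals $\{q^n,1\}$, $\{1,1\}$ and $\{q^{n/2},q^{n/2}\}$ in the three cases.
\end{proof}

We next compare our codes with those over other base fields. The anti-isomorphism of \cite[Theorems 3.4 and 3.7]{GLNS}, which represents transposition, sends $P[a,b]$ to $P[-b,-a]$. So the adjoint of $\C(\sigma,F,T)$ is equivalent to a code of the same form with the same $q$, and the next theorem covers adjoints as well.

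\begin{theorem}\label{th:new}
Let $n,s\ge2$ and $1\le k\le n-1$. An MRD code $\C(\sigma,F,T)$ is not equivalent to any of the following:
\begin{enumerate}[I)]
\item an $\F_{q^s}$-linear code;
\item a code $\C(\sigma',F',T')$ with $q'\ne q$, provided that $s'\ge2$ or $2\le k\le n-2$;
\item a twisted Gabidulin code $S_{n,1,k}(\eta,\rho,F')$ in $M_n(\F_{q^s})$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:dual} we may assume $2k\le n$. If $\C$ were $E$-linear, it would contain $Bx$, which has $L$-dimension $s$. But $Bx\cap P[0,m]$ has dimension $\lceil m/n\rceil\le\lceil s/2\rceil<s$. This proves I). Part II) follows from Lemma \ref{lem:field}.

For III) there remains the case $k=1$ and $\eta\ne0$, where $\C'=\{a+\eta\rho(a)x':a\in L'\}$. Let $g\in L'$ have norm $1$ over $\F_{q^s}$, and write $\rho(g)/g=\sigma'(d)/d$. The map $f\mapsto gd^{-1}fd$ preserves determinants and acts on $\C'$ by $a\mapsto ga$. The elements of norm $1$ lie in no proper subfield of $L'$. So $0$ and $\C'$ are the only subgroups of $\C'$ that can be defined by a condition on the determinant. By \eqref{eq:zeros}, $\C$ has another one, namely $P[1,s-1]$.
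\end{proof}

Every code in rows I)--V) of \cite[Table 1]{GLNS} is linear over the field of entries or is a twisted Gabidulin code. The other rows are covered by Theorem \ref{th:new} and Corollary \ref{cor:families}. This strengthens \cite[Theorem 5.20]{GLNS}: the conditions $\gcd(n,s)\nmid e$, $s\ge3$ and $n\nmid sk$ are not needed, and the conclusion holds for every member of the families. For $k\in\{1,n-1\}$ we make no claim about semifields outside that table.

We finish with an enumeration. Kantor \cite{Kan} asked whether the number of non-isotopic semifields of order $N$ is superpolynomial in $N$. This is known for even orders \cite{KW}. For odd orders, the best known bound is reported in \cite{KSZ} to be the sublinear one of \cite{GK}. The iteration below is that of \cite{KSZ}, where lower bounds for the resulting family are also given. Our addition is the control of all equivalences at each step.

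\begin{theorem}\label{th:count}
Let $p$ be a prime, $r\ge1$ and $N=p^{2\cdot3^r}$. There are at least
\[
\frac{N^{3/2}}{2^{6r+2}\,p^6}
\]
pairwise non-isotopic semifields of order $N$.
\end{theorem}

\begin{proof}
Let $\nu(q)$ be the number of additive MRD codes of size $q^2$ in $M_2(\F_q)$. The group of equivalences of $M_2(\F_q)$ has order $eq^2(q-1)(q^2-1)^2$. Summing over equivalence classes, we have
\[
\mu(q):=\sum_{[\C]}\frac1{|\Aut(\C)|}=\frac{\nu(q)}{eq^2(q-1)(q^2-1)^2}.
\]
Take $n=2$, $s=3$ and $k=1$. There are $(q^3-q)/3$ choices of $F$. For each of them, the quadratic form $\N(a)-\omega\N(b)$ on $L^2$ is isometric to the determinant on $M_2(\F_q)$. So there are exactly $\nu(q)$ admissible subgroups $T$.

By Theorem \ref{th:class}, there are at most $8e(q^2-1)^2$ equivalences from a given $\C=\C(\sigma,F,T)$ onto codes of this form. Indeed, there are $2e$ choices of $\varrho$, $(q^2-1)^2$ choices of $(\lambda,c)$, two for the reversal, and at most two for the shift. Hence at most $8e(q^2-1)^2/|\Aut(\C)|$ pairs $(F',T')$ give a code equivalent to $\C$. Summing over classes yields
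\[
\mu(q^3)\ge\frac{(q^3-q)\,\nu(q)}{24e(q^2-1)^2}=\frac{q^3(q-1)(q^2-1)}{24}\,\mu(q)\ge\frac{q^6}{64}\,\mu(q).
\]
The field $\F_{p^2}\subseteq M_2(\F_p)$ has $2(p-1)(p+1)^2\le4p^3$ automorphisms as a code, so $\mu(p)\ge1/(4p^3)$. By induction, with $Q=p^{3^r}$,
\[
\mu(Q)\ge\frac{Q^3}{4\cdot64^r\,p^6}.
\]

The number of classes in $M_2(\F_Q)$ is at least $\mu(Q)$. Each class defines a semifield of order $N=Q^2$ with a nucleus containing $\F_Q$. One class gives the field, and for all the others this nucleus is exactly $\F_Q$. Semifields with the same nucleus are isotopic only if their codes over it are equivalent \cite[Proposition 3]{She20}. So distinct classes give non-isotopic semifields.
\end{proof}

This bound is still polynomial, so Kantor's question remains open for odd orders.

\end{document}
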